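\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{xspace}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks]{hyperref}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}

\newcommand{\OPT}{\textnormal{\textsc{Opt}}\xspace}
\newcommand{\ALG}{\textnormal{\textsc{Alg}}\xspace}
\newcommand{\DET}{\textnormal{\textsc{Det}}\xspace}
\newcommand{\LANES}{\textnormal{\textsc{Lanes}}\xspace}

\title{Online Disjoint Set Covers: Splitting Twice is Enough}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The online disjoint set covers problem asks us to color the hyperedges of an
$n$-node hypergraph as they arrive, so that as many color classes as possible
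cover all nodes. The main theorem of Bienkowski, Byrka and Je\.z [STACS 2025]
says that a deterministic polynomial-time algorithm can be
$O(\log^2 n)$-competitive, with additive term $1/4$.

We give a short and elementary proof of this theorem. Our algorithm applies one
greedy rule twice: first to split the input into $O(\log n)$ streams, and then to
choose a color. The analysis consists of two lemmas and uses no probability. It
also yields a stronger guarantee: at all times, a node of degree $d$ is covered
by every one of the first $\lfloor d/O(\log^2 n) \rfloor$ colors.
\end{abstract}


\section{Introduction}

This paper concerns packing set covers in a hypergraph with node set $V=[n]$ and
a multiset $E$ of hyperedges. A \emph{set cover} is a collection of hyperedges
whose union is $V$. The \emph{disjoint set covers} (DSC) problem asks for as many
set covers as possible, with no hyperedge used twice.

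\subparagraph{Coloring Perspective.}

We describe a solution by giving each hyperedge a color, which is a positive
integer. A color whose hyperedges cover $V$ is called \emph{fully used}, and the
\emph{gain} of a solution is the number of such colors.

\subparagraph{Online Variant.}

An online algorithm starts out knowing only $V$. It sees the hyperedges one at a
time and must fix the color of each before seeing the next.

\subparagraph{Our Contribution.}

We give a simpler proof of the theorem of Bienkowski, Byrka and
Je\.z~\cite{BBJ25} that this problem has a deterministic
$O(\log^2 n)$-competitive algorithm. We retain their polynomial running time and
their additive term, and our explicit bound on the ratio is smaller than theirs.
The proof depends on no outside result.


\subsection{Offline Scenario: Previous Results}

Let $\OPT(E)$ be the largest possible gain, and let $\delta(E)$ be the minimum
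degree of a node. Every cover needs its own hyperedge at every node, so
$\OPT(E) \leq \delta(E)$. Random coloring achieves gain roughly
$\delta(E)/\ln n$. The resulting logarithmic approximation factor is the best
possible under a standard complexity assumption~\cite{FHKS02}.


\subsection{Online Scenario: Previous Results}

\subparagraph{Competitive Ratio.}

Write $\ALG(E)$ for the gain of an online algorithm \ALG on the sequence~$E$. The
algorithm is \emph{$\alpha$-competitive} with additive term $\beta$ if
$\ALG(E) \geq \OPT(E)/\alpha - \beta$ for all $E$. It is \emph{strictly}
$\alpha$-competitive if $\beta=0$.

\subparagraph{Randomized Algorithms.}

Emek, Goldbraikh and Kantor~\cite{EGK19} obtained a strictly
$O(\log^2 n)$-competitive randomized algorithm. For each hyperedge, it guesses
$\delta(E)$ among $O(\log n)$ geometrically spaced candidates and draws a color
from a palette of the matching size. They also proved a lower bound of
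$\Omega(\log n/\log\log n)$, which holds even with an additive term.

\subparagraph{Deterministic Algorithms.}

Pananjady, Bagaria and Vaze~\cite{PBV15} achieved the ratio $O(\log n)$ when
$\delta(E)$ is known in advance. They showed that without this knowledge the
strict ratio is $\Omega(n)$, so an additive term is needed. The main theorem
of~\cite{BBJ25} states the ratio $96 \lceil \log n \rceil \ln(4\mathrm{e}n)$, with
$\beta = 1/4$, for an algorithm called \DET. We know of no other earlier argument
for a polylogarithmic deterministic ratio.


\subsection{Our Technical Contribution}

The argument of~\cite{BBJ25} derandomizes an auxiliary randomized algorithm in
which each node runs through its own sequence of phases. Progress within a phase
is measured by coupon-collector sums. All phases are combined in one exponential
potential, which is then shown to be a supermartingale. This takes ten lemmas and
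two technical claims.

The main difficulty there is that one potential has to handle unboundedly many
palette sizes. In our proof, palettes of different sizes never share a potential.
There are two steps.

\begin{itemize}
\item A greedy rule splits any sequence of hyperedges into $K$ classes so that, in
    every class, every node keeps a $1/(3K)$ fraction of its degree, less
    $O(\log n)$. The loss does not depend on $K$ (Lemma~\ref{lem:split}).
\item We use this rule to split the input into $h \approx \log n$ \emph{lanes}, and
    reserve the palette of size $2^k$ for lane $k \bmod h$. A lane sends each
    hyperedge to its first palette that can still use it, and the same rule picks
    a color there. A geometric sum completes the analysis
    (Lemma~\ref{lem:degree}).
\end{itemize}

Our algorithm differs from \DET. Some change is necessary, because the definition
of \DET leaves a freedom of choice under which the stated bound can fail. We
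explain this in Appendix~\ref{sec:earlier}, on which our proof does not depend.


\subsection{Related Work}

Our greedy rule is an instance of the multiplicative weights method~\cite{AHK12}.
Rules of this kind arise from pessimistic estimators~\cite{Rag88,You95}, and Alon
et al.~\cite{AAABN09} used an exponential potential for online set cover. The
closest rule is that of~\cite{PBV15}. It also keeps an exponential weight for each
pair of a node and a color, but sets the weight to zero where we halve it.

The DSC problem is motivated by the scheduling of sensor networks~\cite{CD05}.
Chandrasekaran, Chekuri and Zhu~\cite{CCZ25} extended the randomized bound
of~\cite{EGK19} to packing bases of a polymatroid.


\subsection{Preliminaries}

We write $\deg(i)$ for the number of hyperedges seen so far that contain node $i$.
Node $i$ \emph{lacks} color $r$ if none of these hyperedges has color $r$. Empty
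hyperedges may be colored arbitrarily and ignored, so we assume that there are
none. Logarithms written as $\log$ are binary. We set
\[
    h \triangleq \lfloor \log n \rfloor + 2,
    \qquad\text{so that}\qquad
    2n+2 \leq 2^h \leq 4n.
\]
As in~\cite{BBJ25}, we divide the colors into \emph{palettes}
$R_k \triangleq \{2^k,\dots,2^{k+1}-1\}$ for $k \geq 0$. Thus $|R_k| = 2^k$.


\section{Our Algorithm}

\subsection{Definition of a Splitter}

A \emph{splitter with $K$ classes} receives hyperedges one by one and puts each in
one of its classes. It stores a weight $w_{ic}$, initially $1$, for each node $i$
and class $c$. It handles a hyperedge $S$ as follows.
\begin{enumerate}
\item Put $S$ in a class $c^*$ that maximizes $\sum_{i \in S} w_{ic^*}$, breaking
    ties arbitrarily.
\item For each $i \in S$, halve $w_{ic^*}$.
\item For each $i \in S$ and each class $c$ (including $c^*$), multiply $w_{ic}$ by
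    $1+1/(3K)$.
\end{enumerate}
The following guarantee holds for every input sequence. We prove it in
Section~\ref{sec:potential}.

\begin{restatable}{lemma}{splitlemma}
\label{lem:split}
    Consider a splitter with $K$ classes at any moment, a node $i$, and a class $c$.
    If the splitter has received $d$ hyperedges containing $i$ and has put $m$ of
    them in class $c$, then $d < 3K \cdot (m+h)$.
\end{restatable}


\subsection{Definition of LANES}

The algorithm \LANES (Algorithm~\ref{alg:lanes}) runs a splitter called the
\emph{dispatcher}, whose $h$ classes are the \emph{lanes} $0,\dots,h-1$. For each
$k \geq 0$, it also runs a splitter $P_k$, whose $2^k$ classes are the colors
of~$R_k$. Each splitter has its own weights, is created when first used, and sees
only the hyperedges sent to it.

\begin{algorithm}[ht]
\caption{\LANES on the arrival of a hyperedge $S$}
\label{alg:lanes}
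\begin{algorithmic}[1]
\State Send $S$ to the dispatcher, and let $j$ be the lane it chooses.
\State Find the least $k \in \{j,\, j+h,\, j+2h, \dots\}$ such that some node of $S$
    lacks a color of $R_k$. \label{line:palette}
\State Send $S$ to $P_k$, and give $S$ the color that $P_k$ chooses.
\end{algorithmic}
\end{algorithm}

\subparagraph{Running Time.}

Let $S$ be the $t$-th hyperedge. The index $k$ in Line~\ref{line:palette} exists,
since only finitely many colors have been used. Either $k<h$, or all $2^{k-h}$
colors of $R_{k-h}$ have been used already. In both cases,
$2^k \leq 2^h t \leq 4nt$. The weights of a splitter with $K$ classes are integer
multiples of $(6K)^{-t}$ and are at most $2^t$. Hence $S$ is processed, in exact
arithmetic, in time polynomial in $n$ and $t$.

\subparagraph{Comparison with the Previous Algorithms.}

The idea that $O(\log n)$ palette sizes per hyperedge suffice is due
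to~\cite{EGK19}. Letting the least advanced node of $S$ determine the palette
follows~\cite{EGK19,BBJ25}, and our charging of hyperedges to nodes in
Section~\ref{sec:degrees} has counterparts in both papers. What we add is to fix
only the residue $k \bmod h$ first. This is a choice among the same $h$ options
throughout the input, so a splitter can make it without looking at any colors.


\subsection{Relating Degrees to Algorithm Performance}

The next lemma, proved in Section~\ref{sec:degrees}, says that a node of high
degree has all the small colors.

\begin{restatable}{lemma}{degreelemma}
\label{lem:degree}
    At any moment of an execution of \LANES, if node $i$ lacks color $r$, then
    $\deg(i) < 17 h^2 \cdot r$.
\end{restatable}

\begin{theorem}
\label{thm:main}
    \LANES is a deterministic polynomial-time $O(\log^2 n)$-competitive algorithm
    for the DSC problem. For every input $E$,
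    \[
        \LANES(E) \geq \frac{\OPT(E)}{28 h^2} - \frac14 .
    \]
\end{theorem}

\begin{proof}
    Let $A = \LANES(E)$. At the end of the input, one of the colors $1,\dots,A+1$ is
    not fully used, so some node $i$ lacks it. By Lemma~\ref{lem:degree},
    \[
        \OPT(E) \leq \deg(i) < 17 h^2 \cdot (A+1).
    \]
    This already proves the ratio $O(\log^2 n)$.

    The stated constants amount to $\OPT(E) \leq 7h^2 \cdot (4A+1)$, which follows
    from the display if $A \geq 1$. If $A=0$, then $i$ lacks color $1$. No hyperedge
    of lane $0$ contains $i$, since it would have been sent to $P_0$ and colored
    $1$. Lemma~\ref{lem:split} for the dispatcher then gives
    $\OPT(E) \leq \deg(i) < 3h^2$.
\end{proof}

For every $n \geq 2$, the ratio $28h^2$ is below the bound
$96 \lceil \log n \rceil \ln(4\mathrm{e}n)$ of~\cite{BBJ25}. For $n=2$ the two
values are $252$ and more than $295$. For $n \geq 3$, multiply
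$h \leq 2\lceil \log n \rceil$ by $h \leq \ln(4\mathrm{e}n)/\ln 2$ and note that
$56/\ln 2 < 96$.


\section{Bounding Node Degrees}
\label{sec:degrees}

Successive palettes of one lane differ in size by a factor of more than $2n$. As a
result, the palettes below $R_k$ can divert only a few hyperedges from it.

\degreelemma*

\begin{proof}
    Let $D_k \triangleq 3h \cdot 2^k$. For every $k$, Lemma~\ref{lem:split} applied to
    $P_k$ with $m=0$ shows that
    \begin{equation}
    \label{eq:quota}
        \text{a node lacking a color of $R_k$ lies in fewer than $D_k$ hyperedges
        sent to $P_k$ so far.}
    \end{equation}
    Charge each hyperedge sent to $P_k$ to one of its nodes that lacked a color of
    $R_k$ when the hyperedge arrived. By~\eqref{eq:quota}, no node is charged more
    than $D_k$ times. Thus $P_k$ receives at most $n D_k$ hyperedges in total.

    Now let $R_k$ be the palette containing $r$, and let $m$ be the number of
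    hyperedges in lane $k \bmod h$ that contain $i$. Node $i$ has lacked $r$ from the
    start, so Line~\ref{line:palette} sent each of them to $P_k$ or to one of
    $P_{k-h}, P_{k-2h},\dots, P_{k \bmod h}$. Using~\eqref{eq:quota} for $P_k$ and the
    charging bound for the others, we get
    \[
        m \leq D_k + \sum_{s \geq 1} n D_k \cdot 2^{-sh}
          = D_k \cdot \left(1 + \frac{n}{2^h-1}\right)
          \leq \frac32 D_k .
    \]
    Lemma~\ref{lem:split} applied to the dispatcher now gives
    \[
        \deg(i) < 3h \cdot (m+h) \leq 13.5\, h^2 \cdot 2^k + 3h^2 < 17 h^2 \cdot r,
    \]
    because $1 \leq 2^k \leq r$.
\end{proof}


\section{Controlling the Potential}
\label{sec:potential}

It remains to analyze a splitter. Its potential is the sum $\Phi$ of all its
weights. Bounding a single weight by $\Phi \leq nK$ would lose $\log (nK)$, which
is too much for large palettes. Instead, we compare the growth of that weight with
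the total decrease of $\Phi$.

\splitlemma*

\begin{proof}
    Let $g_t$ be the maximum found in Step~1 for the $t$-th hyperedge received.
    Step~2 lowers $\Phi$ by exactly $g_t/2$. By the maximality of $g_t$, Step~3 adds
    at most $g_t/(3K)$ to the total weight of any one class, and hence at most
    $g_t/3$ to $\Phi$. So this hyperedge lowers $\Phi$ by at least $g_t/6$. Since
    $\Phi$ starts at $nK$ and stays positive, $\sum_t g_t \leq 6nK$.

    The weight $w_{ic}$ starts at $1$, and the $t$-th hyperedge raises it by at most
    $g_t/(3K)$. Therefore,
    \[
        2^{d/(3K) - m}
        \leq \left(1+\frac{1}{3K}\right)^{d} \cdot 2^{-m}
        = w_{ic}
        \leq 1 + \sum_t \frac{g_t}{3K}
        \leq 1 + 2n
        < 2^h,
    \]
    where the first step is Bernoulli's inequality $(1+1/(3K))^{3K} \geq 2$.
    Comparing exponents proves the lemma.
\end{proof}


\section{Conclusions}

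Two applications of one greedy rule give a deterministic
$O(\log^2 n)$-competitive algorithm for the DSC problem. One logarithm in the ratio
is the number of lanes, and the other is the additive loss of a splitter. Our
argument does not narrow the gap to the $\Omega(\log n/\log\log n)$ lower bound
of~\cite{EGK19}. It would also be interesting to know whether a similar splitter
exists for the polymatroid setting of~\cite{CCZ25}.


\appendix

\section{A Remark on the Earlier Analysis}
\label{sec:earlier}

In this appendix, all notation is that of the arXiv version of~\cite{BBJ25}. In
particular, $h = \lceil \log n \rceil$ and
\[
    \Phi = \sum_{i \in [n]} \exp(Z_i),
    \qquad
    Z_i = \sum_{k \geq 0} \frac{w_{ik} - 2 d_k(c_{ik})}{4h \cdot 2^k}.
\]
The algorithm \DET may pick any eligible color that keeps $\Phi \leq n$. In
Section~3 of that paper, the proof of the bound on $\sum_{k \leq \ell} w_{ik}$
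replaces every denominator $4h \cdot 2^k$ by $4h \cdot 2^\ell$ to bound $Z_i$ from
below. This step is not valid for summands with negative numerators, and the
following execution shows that the invariant $\Phi \leq n$ is not sufficient by
itself.

Let $n \geq 2$ and $\ell \geq 1$, and let every hyperedge be $V$. In each phase
$k<\ell$, always pick a new color of $R_k$. Each such step raises $w_{ik}$ by $1$
and $d_k(c_{ik})$ by at least $h$, so it lowers every $Z_i$ by at least
$1/(4 \cdot 2^k)$. The phase has $q_k \geq 2^{k-1}$ steps, and thus phase $\ell$
begins with $Z_i \leq -\ell/8$.

Now repeat a single color of $R_\ell$ for $\ell h \cdot 2^{\ell-1}$ steps. The phase
does not end, as $q_\ell \geq 2$. Each step raises $Z_i$ by at most
$1/(4h \cdot 2^\ell)$, so $Z_i \leq 0$ and $\Phi \leq n$ throughout. The gain is at
most $2^\ell$, whereas $\OPT(E) \geq \ell h \cdot 2^{\ell-1}$. As $\ell$ grows, this
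violates any competitive ratio and additive term that depend only on $n$.

The example says nothing about more restrictive versions of \DET, such as the one
that always minimizes $\Phi$. By Theorem~\ref{thm:main}, the guarantee stated
in~\cite{BBJ25} is attainable in any case.

\end{document}
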